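\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CE}{\mathrm{CE}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\boldsymbol{x}}

\title{Nash Welfare with Capped Externalities:\\ Incentive Ratio $1+\alpha$ in Deterministic Cake Cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider deterministic mechanisms for dividing a cake among $n$ strategic agents. Bei, Tao, Wu, and Yang proved that the Maximum Nash Welfare (MNW) mechanism has incentive ratio $2$ for piecewise constant valuations. To trade Nash welfare for a smaller ratio, they used randomization.

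For every $\alpha\in(0,1]$, we give a deterministic envy-free mechanism that guarantees each agent an $\alpha$ fraction of her MNW utility and has incentive ratio exactly $1+\alpha(1-1/n)$. This holds for arbitrary nonatomic valuations. The mechanism is MNW when $\alpha=1$, and it uses free disposal when $\alpha<1$.

We then show that $1+\alpha$ is the optimal ratio, over all $n$, among \emph{frugal} mechanisms. This class contains every deterministic polynomial-time mechanism and every deterministic mechanism whose number of cuts is bounded in terms of the number of breakpoints. A truthful frugal mechanism cannot even exceed the trivial guarantee $\alpha=1/n$. Frugality is needed: for every $\alpha<1$, a mechanism that cuts more finely beats $1+\alpha$.

Finally, we obtain ratio $1+O(\alpha)$ without free disposal, and we show that the incentive ratio of the Partial Allocation mechanism is exactly $e^{1/e}$.
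\end{abstract}

\section{Introduction}

Cake cutting models the division of a heterogeneous resource, such as land or time, among agents who value its parts differently. A standard solution is the Maximum Nash Welfare (MNW) rule, which maximizes the product of the utilities. Its outcomes are competitive equilibria from equal incomes, so they are envy-free and Pareto optimal \cite{EG59,Wel85,SHS19}.

Valuations are private, however, and an agent may profit from a false report. No deterministic mechanism is both truthful and proportional \cite{BST23}, so it is natural to ask how large the profit must be. The \emph{incentive ratio} \cite{CDZ11} is the largest factor by which a single agent can multiply her utility by lying.

The main theorem of Bei, Tao, Wu, and Yang \cite{BTWY25} states that MNW has incentive ratio $2$ in cake cutting with piecewise constant valuations. To go below $2$, they consider \emph{$\alpha$-MNW} mechanisms, which give every agent at least an $\alpha$ fraction of her MNW utility. Their starting point is the Partial Allocation (PA) mechanism of Cole, Gkatzelis, and Goel \cite{CGG13}, which discards part of each MNW bundle. For homogeneous items, PA is truthful and $1/e$-MNW. On a cake, an agent can steer the discarded part toward regions that she does not care about, and the best upper bound in \cite{BTWY25} for the ratio of PA is $e$. Their interpolation between PA and MNW therefore discards at random and controls incentives only in expectation. This leaves the following question: \emph{How small can the incentive ratio of a deterministic $\alpha$-MNW cake cutting mechanism be?}

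\subsection{Our Results}

Our main result is the \emph{Capped Externality} mechanism $\CE_\alpha$. It is deterministic, envy-free, and $\alpha$-MNW, and its incentive ratio is exactly $1+\alpha(1-1/n)$ for arbitrary nonatomic valuations (Theorem~\ref{thm:main}). The case $\alpha=1$ contains the theorem of \cite{BTWY25}, with the exact constant for every $n$ and without the piecewise constant assumption. For $\alpha<1$, we know of no earlier deterministic cake cutting mechanism proved to have a ratio bounded below $2$ together with an MNW guarantee independent of $n$.

The mechanism limits the harm that each bundle may cause to the Nash welfare of the other agents. An agent whose MNW bundle respects the limit keeps all of it and can gain little by lying. An agent whose bundle exceeds the limit receives her favorite piece that respects it, so she cannot gain at all. A variant attains the same ratio and MNW guarantee in polynomial time (Theorem~\ref{thm:poly}). Another variant allocates the entire cake and has ratio $1+O(\alpha)$ (Theorem~\ref{thm:complete}).

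The same tools show that the ratio of PA is exactly $e^{1/e}\approx1.445$ (Theorem~\ref{thm:pa}). This closes the gap $[e^{1/e},e]$ left in \cite{BTWY25}. It also shows that $\CE_{1/e}$, whose ratio is $1+1/e\approx1.368$, improves on PA at the same MNW guarantee.

We complement these results with a matching lower bound. Among \emph{frugal} mechanisms (Definition~\ref{def:frugal}), which include all deterministic polynomial-time mechanisms, the optimal incentive ratio is exactly $1+\alpha$ for every $\alpha\in(0,1]$ (Theorem~\ref{thm:lower}). Moreover, a truthful frugal mechanism is at best $1/n$-MNW (Theorem~\ref{thm:truthful}). For this class, that answers negatively the question of \cite{BTWY25} on deterministic truthful mechanisms with a non-trivial Nash welfare guarantee.

Finally, the bound $1+\alpha$ is false without frugality, for every $\alpha<1$ (Theorem~\ref{thm:fine}). We do not determine the optimum over all deterministic mechanisms.

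\subsection{Related Work}

The ratio $2$ was first established for Fisher markets \cite{CDZZ12}. After \cite{BTWY25}, Huang, Tao, Yang, and Zhou \cite{HTYZ25} determined the gains of coalitions under MNW for homogeneous items. Aziz, Lederer, and Vollen \cite{ALV26} proved the ratio $2$ for budget division with concave utilities. Their proof combines the first-order condition for Nash welfare with the externality bound of \cite{CGG13}. Lemma~\ref{lem:cost} uses the same two ingredients, and our endpoint $\alpha=1$ also follows from their argument with the sharp form of that bound. Our main contribution concerns $\alpha<1$.

Measuring a bundle by its effect on the Nash product of the others is the idea behind PA \cite{CGG13}, which is also known to be envy-free for linear valuations. PA charges every agent for this effect by scaling her bundle down. We charge nothing below a threshold and forbid everything above it. The randomized interpolation of \cite{BTWY25} has ratio $2\alpha^{\ln2}$ for $\alpha\in[1/e,1]$. This is below $1+\alpha$ when $\alpha<1$, so our lower bound shows that no frugal mechanism can derandomize it.

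Deterministic truthful and envy-free cake cutting is possible for piecewise uniform valuations \cite{CLPP13}. For piecewise constant valuations, impossibility results appear in \cite{ML17,BST23}. Like these works, our lower bounds concentrate a valuation on a piece that the agent can obtain. The profiles that we use are adapted from the bound $(n+1)/(2n)$ of \cite{CGG13} on truthful approximation for homogeneous items.

\section{Preliminaries}

The cake is $C=[0,1]$ and the set of agents is $N=[n]$, with $n\ge2$. The valuation $v_i$ of agent $i$ is a nonzero finite nonatomic Borel measure. A \emph{bundle} is a Borel set, and an \emph{allocation} is a tuple of disjoint bundles. It is \emph{complete} if the bundles cover $C$, and \emph{envy-free} if nobody strictly prefers another agent's bundle to her own. We allow free disposal unless we say otherwise.

We write $f_i$ for the density of $v_i$ with respect to a common nonatomic dominating measure, and we ignore null sets. For any density $h$, we write $h(S)$ for its integral over $S$. In the \emph{piecewise constant} model of \cite{BTWY25}, the densities are step functions with respect to length, and the bundles are finite unions of intervals. The endpoints of these intervals are the \emph{cuts}, and $|S|$ denotes length. All our lower bounds hold in this model. Mechanisms are deterministic unless we say otherwise.

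\begin{definition}[Incentive Ratio]
For $n$ agents, the incentive ratio of a mechanism $M$ is the supremum of
\[
\frac{v_i(M_i(v_i',v_{-i}))}{v_i(M_i(v_i,v_{-i}))}
\]
over all profiles $v$, agents $i$, and reports $v_i'$. If $n$ is not specified, we also take the supremum over $n$. A mechanism with ratio $1$ is \emph{truthful}.
\end{definition}

A \emph{fractional bundle} is a measurable function $x:C\to[0,1]$, with value $v_i(x)=\int x\,dv_i$. A \emph{fractional allocation} is a tuple of such functions with sum at most $1$. We identify a set with its indicator.

\begin{theorem}[\cite{DWW51}]\label{thm:dww}
For finitely many finite nonatomic measures $\nu_l$, the set of matrices $(\nu_l(X_k))_{l,k}$ over all allocations $X$ is compact and convex. Every fractional allocation has the same matrix as some allocation.
\end{theorem}

For step functions, the second statement amounts to dividing each interval of constancy in the prescribed proportions.

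\subsection{Maximum Nash Welfare}

An allocation is MNW if it maximizes $\sum_i\log v_i(A_i)$. We need its standard description by prices and its population monotonicity (see \cite{SHS19}). We prove both in a form that allows one extra participant with a linear objective.

\begin{lemma}\label{lem:prices}
Let $w$ be a finite nonatomic measure, possibly zero, with density $h$. For $K\subseteq N$, consider maximizing $w(X_0)+\sum_{k\in K}\log v_k(X_k)$ over allocations $(X_0,(X_k)_{k\in K})$. For an allocation with finite objective, let $\lambda_k=1/v_k(X_k)$ and $p_K=\max\{h,\max_{k\in K}\lambda_kf_k\}$.
\begin{enumerate}
\item[(a)] The allocation is optimal if and only if $p_K=h$ on $X_0$, $p_K=\lambda_kf_k$ on each $X_k$, and $p_K=0$ elsewhere. In this case $p_K(X_k)=1$ and $p_K(C)=w(X_0)+|K|$.
\item[(b)] If $K\subseteq K'$, then optimal allocations for $K$ and $K'$ satisfy $\lambda_k\le\lambda_k'$ for all $k\in K$. Hence $p_K\le p_{K'}$.
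\end{enumerate}
\end{lemma}

\begin{proof}
By concavity and Theorem~\ref{thm:dww}, $X$ is optimal if and only if it maximizes the linear function $Y\mapsto w(Y_0)+\sum_k\lambda_kv_k(Y_k)$. Maximizing this function pointwise gives (a).

For (b), let $X$ and $X'$ be the two allocations, and suppose that $D=\{k\in K:\lambda_k'<\lambda_k\}$ is nonempty. On $Y=\bigcup_{k\in D}(X_k'\cap\{f_k>0\})$ we have $p_{K'}<p_K$. By (a), $p_K\le p_{K'}$ outside $\bigcup_{k\in D}X_k$, so $Y$ lies in this union. Then $|D|=p_{K'}(Y)<p_K(Y)\le|D|$, a contradiction.
\end{proof}

Taking $w=0$ and $K=K'$ shows that the MNW utilities are unique. For a given profile, $A$ denotes a complete MNW allocation, $u_k=v_k(A_k)$, and $p=\max_kf_k/u_k$. When agent $i$ is absent, we denote the corresponding objects by $A^{-i}$, $u_k^{-i}$, and $q_i$. Lemma~\ref{lem:prices} gives
\begin{equation}\label{eq:prices}
v_k(S)/u_k\le p(S),\qquad p(C)=n,\qquad q_i(C)=n-1,\qquad q_i\le p,
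\end{equation}
with equality in the first relation when $S\subseteq A_k$. It also gives $u_k^{-i}\ge u_k$. A mechanism is \emph{$\alpha$-MNW} if, on every profile, it gives each agent $i$ a bundle of value at least $\alpha u_i$.

\section{Incentive Guarantees of the Capped Externality Mechanism}

We first define the quantity that the mechanism caps.

\begin{definition}[Externality]
For a fractional bundle $x$, let $G_i(x)$ be the maximum of $(\prod_{k\ne i}v_k(y_k))^{1/(n-1)}$ over fractional bundles $y_k$ with $\sum_{k\ne i}y_k\le1-x$. The \emph{externality} of $x$ for agent $i$ is
\[
c_i(x)=n\left(1-\frac{G_i(x)}{G_i(\emptyset)}\right).
\]
\end{definition}

The maximum exists by Theorem~\ref{thm:dww}, applied to the measures $(1-x)\,dv_k$. Since the geometric mean is concave, $c_i$ is convex. It is also nondecreasing, it satisfies $c_i(\emptyset)=0$, and it does not depend on the report of agent $i$.

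Suppose that $x$ vanishes outside a set $B$. Applying Theorem~\ref{thm:dww} on $B$ and on its complement gives a bundle $S\subseteq B$ with $v_i(S)=v_i(x)$ and $c_i(S)\le c_i(x)$. Thus fractional bundles offer no advantage over sets. The same theorem gives the existence of the maxima below.

For $\alpha\in(0,1]$, the mechanism $\CE_\alpha$ works as follows.
\begin{enumerate}
\item Compute a complete MNW allocation $A$ for the reports, and let $a_i=c_i(A_i)$.
\item If $a_i\le\alpha$, give agent $i$ the bundle $S_i=A_i$.
\item If $a_i>\alpha$, give her a bundle $S_i\subseteq A_i$ that maximizes her reported value subject to $c_i(S_i)\le\alpha$. We call such an agent \emph{capped}.
\end{enumerate}
Ties may be broken arbitrarily. For piecewise constant reports, only the length of a bundle within each common interval of constancy matters. We then use at most $2n$ cuts in each such interval.

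\begin{theorem}\label{thm:main}
For every $n\ge2$ and $\alpha\in(0,1]$, the mechanism $\CE_\alpha$ is envy-free and $\alpha$-MNW, and its incentive ratio is exactly
\[
1+\alpha\left(1-\frac1n\right).
\]
The mechanism $\CE_1$ is MNW. In particular, MNW has incentive ratio $2-1/n$ for arbitrary nonatomic valuations, without free disposal.
\end{theorem}

The proof rests on three lemmas. The first relates externalities to prices.

\begin{lemma}\label{lem:cost}
We have $a_i\le1$, and every bundle $T$ satisfies
\begin{equation}\label{eq:cost}
q_i(T)\le\left(1-\frac1n\right)c_i(T)
\qquad\text{and}\qquad
p(T)\le1+\frac{n-1}{n-a_i}\,(c_i(T)-a_i).
\end{equation}
\end{lemma}

\begin{proof}
Let $(y_k)_{k\ne i}$ attain $G_i(T)$. By the AM--GM inequality and \eqref{eq:prices} for the market without $i$,
\[
1-\frac{c_i(T)}n=\frac{G_i(T)}{G_i(\emptyset)}\le\frac1{n-1}\sum_{k\ne i}\frac{v_k(y_k)}{u_k^{-i}}\le\frac{n-1-q_i(T)}{n-1}.
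\]
This is the first inequality. Since $A$ is MNW, $G_i(A_i)$ is the geometric mean of $(u_k)_{k\ne i}$. The same argument therefore gives
\[
\frac{n-c_i(T)}{n-a_i}=\frac{G_i(T)}{G_i(A_i)}\le\frac1{n-1}\sum_{k\ne i}\frac{v_k(y_k)}{u_k}\le\frac{n-p(T)}{n-1}.
\]
Rearranging yields the second inequality, and $T=\emptyset$ yields $a_i\le1$.
\end{proof}

Let $U_i=\max\{v_i(T):c_i(T)\le\alpha\}$, where $T$ ranges over all bundles in the cake. The second lemma says that a capped agent loses nothing by being confined to $A_i$.

\begin{lemma}\label{lem:inside}
If agent $i$ is capped, then $v_i(S_i)=U_i$.
\end{lemma}

\begin{proof}
Scale the valuations so that every $u_k$ is $1$, and ignore the set $\{p=0\}$, which nobody values. Let $c_i(T)\le\alpha$. Take a complete allocation $X$ with $X_i=T$ in which the other agents attain $G_i(T)$. We modify $X$ without decreasing either $v_i(X_i)$ or $\prod_{k\ne i}v_k(X_k)$.

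Draw an arc $k\to l$ whenever $k\ne l$ and $p(A_k\cap X_l)>0$, and call this price the weight of the arc. To \emph{return $\delta$} along the arc is to move a subset of $A_k\cap X_l$ of price $\delta$ from $X_l$ to $X_k$. By \eqref{eq:prices}, agent $k$ gains exactly $\delta$ and agent $l$ loses at most $\delta$. No new arc appears.

While there is a cycle, return its smallest weight along all its arcs. Nobody loses, and an arc disappears. So we may assume that the graph is acyclic.

While $i$ has both an incoming and an outgoing arc, take a path through $i$ from a source $s$ to a sink $r$. Return its smallest weight $\delta$ along all its arcs. No inner vertex of the path loses, and an arc disappears. Afterwards $X_s\subseteq A_s$ and $X_r\supseteq A_r$, so the new utilities $y_s$ and $y_r$ satisfy $y_s\le1\le y_r$. The product of the two old utilities was at most $(y_s-\delta)(y_r+\delta)\le y_sy_r$. Hence the product of the other agents' utilities does not decrease.

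At the end, $c_i(X_i)\le\alpha$ and $v_i(X_i)\ge v_i(T)$. If $i$ had no outgoing arc, then $X_i\supseteq A_i$, and so $a_i\le\alpha$, contrary to our assumption. Thus $i$ has no incoming arc, which means $X_i\subseteq A_i$. Therefore $v_i(S_i)\ge v_i(X_i)\ge v_i(T)$.
\end{proof}

The third lemma compares the caps of two agents. Its proof is in Appendix~\ref{app:envy}.

\begin{lemma}\label{lem:envy}
If $j\ne i$ and $c_j(S)\le\alpha$, then $v_i(S)\le U_i$.
\end{lemma}

We can now prove the guarantees in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:upper}
The mechanism $\CE_\alpha$ is $\alpha$-MNW and envy-free, and its incentive ratio is at most $1+\alpha(1-1/n)$.
\end{lemma}

\begin{proof}
By convexity and Lemma~\ref{lem:cost}, the fractional bundle $\alpha\one_{A_i}$ has externality at most $\alpha a_i\le\alpha$. Hence $v_i(S_i)\ge\alpha u_i$.

Whatever agent $i$ reports, she receives a bundle $T$ with $c_i(T)\le\alpha$, and the function $c_i$ stays the same. If she is capped when truthful, she cannot gain, by Lemma~\ref{lem:inside}. Otherwise her truthful utility is $u_i$, while \eqref{eq:prices} and \eqref{eq:cost} give
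\begin{equation}\label{eq:gain}
\frac{v_i(T)}{u_i}\le p(T)=(p-q_i)(T)+q_i(T)\le1+\alpha\left(1-\frac1n\right).
\end{equation}

Finally, let $j\ne i$. If $i$ is not capped, then $v_i(S_j)\le u_i\,p(A_j)=u_i=v_i(S_i)$. If she is capped, then $v_i(S_j)\le U_i=v_i(S_i)$ by Lemmas~\ref{lem:envy} and~\ref{lem:inside}.
\end{proof}

Since $a_i\le1$, nobody is capped when $\alpha=1$, so $\CE_1$ is MNW. The following lemma completes the proof of Theorem~\ref{thm:main}. It also shows that, for every $n$, no other way of trimming the MNW bundles has a smaller ratio.

\begin{lemma}\label{lem:trim}
If an $\alpha$-MNW mechanism never gives an agent more than her MNW utility, then its incentive ratio for $n$ agents is at least $1+\alpha(1-1/n)$.
\end{lemma}

\begin{proof}
When all reported densities are $1$, agent $1$ receives a bundle $S$ with $|S|\ge\alpha/n$. Take an interval $I\subseteq S$ of length $\eta\le1/n$. Let her true density be $1+(H/\eta)\one_I$, where $H=1/(n-1)$. By Lemma~\ref{lem:prices}, giving her $I$ and sharing the rest equally among the others is MNW. So her truthful utility is at most $H+\eta$. The uniform report earns her $H+|S|\ge H+\alpha/n$. Now let $\eta\to0$.
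\end{proof}

\subsection{Polynomial Time}

Replacing $c_i$ by the linear price $q_i$ turns the last step of the mechanism into a fractional knapsack problem. The resulting mechanism keeps the ratio and the MNW guarantee, but we do not claim envy-freeness for it. The proof is in Appendix~\ref{app:poly}.

\begin{theorem}\label{thm:poly}
For every rational $\alpha\in(0,1]$, there is a polynomial-time $\alpha$-MNW mechanism for piecewise constant valuations whose incentive ratio for $n$ agents is $1+\alpha(1-1/n)$.
\end{theorem}

\subsection{Without Free Disposal}

The ratio can be brought arbitrarily close to $1$, with an MNW guarantee independent of $n$, even if the whole cake must be allocated.

\begin{theorem}\label{thm:complete}
For every $\alpha\in(0,1/2]$, there is an $\alpha$-MNW mechanism that always returns a complete allocation and has incentive ratio at most $(1-\alpha)^{-2}$.
\end{theorem}

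\begin{proof}
Let $\gamma=\alpha/(1-\alpha)\le1$. Run $\CE_\gamma$ on agents $2,\dots,n$ alone to obtain $S_2,\dots,S_n$; if $n=2$, let $S_2=C$. Give agent $1$ her favorite bundle $T$ among those that contain $C\setminus\bigcup_{j\ge2}S_j$ and satisfy $v_j(T\cap S_j)\le\alpha v_j(S_j)$ for all $j\ge2$. Give each agent $j\ge2$ the bundle $S_j\setminus T$.

The options of agent $1$ do not depend on her report, so she cannot gain by lying. By Theorem~\ref{thm:dww}, she obtains at least $\alpha v_1(C)\ge\alpha u_1$. A truthful agent $j\ge2$ obtains at least $(1-\alpha)v_j(S_j)\ge(1-\alpha)\gamma u_j^{-1}\ge\alpha u_j$, where $u_j^{-1}$ is her MNW utility without agent $1$. If she lies, she receives a subset of her new bundle under $\CE_\gamma$, which is worth at most $(1+\gamma)v_j(S_j)$. The ratio is thus at most $(1+\gamma)/(1-\alpha)=(1-\alpha)^{-2}$.
\end{proof}

\section{The Partial Allocation Mechanism}

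For piecewise constant reports, let $y_i=(G_i(A_i)/G_i(\emptyset))^{n-1}$. Within every common interval of constancy, PA gives agent $i$ the rightmost $y_i$ fraction of her MNW share. For each $n$, the proof of \cite[Theorem 4.3]{BTWY25} exhibits a manipulation with ratio
\[
\rho_n=\left(1-\frac1n\left(1-\frac1n\right)^{n-1}\right)^{1-n},
\]
and $\rho_n\to e^{1/e}$. We show that this manipulation is the worst possible.

\begin{theorem}\label{thm:pa}
The incentive ratio of PA is $\rho_n$ for $n$ agents, and it is $e^{1/e}$ over all $n$.
\end{theorem}

\begin{proof}
Suppose that a lie gives agent $i$ the MNW bundle $A_i'$ and the final bundle $B$. Put $z=G_i(A_i')/G_i(\emptyset)$ and $y=z^{n-1}$. For the other agents, removing $B$ is equivalent to removing $y\one_{A_i'}$. The concavity of $G_i$ thus gives $G_i(B)/G_i(\emptyset)\ge1-y(1-z)$. Since $A$ maximizes the product of the true utilities, her truthful utility is
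\[
y_iu_i=\frac{\prod_ku_k}{G_i(\emptyset)^{n-1}}\ge\frac{v_i(B)\,G_i(B)^{n-1}}{G_i(\emptyset)^{n-1}}\ge v_i(B)\,(1-y(1-z))^{n-1}.
\]
The quantity $y(1-z)=z^{n-1}(1-z)$ is largest at $z=1-1/n$, so the ratio is at most $\rho_n$. Moreover, $1-y+yz\ge z^y$ by the weighted AM--GM inequality. Hence the ratio is at most $y^{-y}\le e^{1/e}$ for every $n$.
\end{proof}

\section{Optimality}

We now consider mechanisms that need not follow the MNW allocation at all. Throughout this section, valuations are piecewise constant.

\subsection{Frugal Mechanisms}

\begin{definition}[Frugality]\label{def:frugal}
A deterministic mechanism is \emph{frugal} if, for each $n$, one of the following holds.
\begin{enumerate}
\item[(i)] Its number of cuts is bounded by some function of the number of breakpoints in the reports.
\item[(ii)] On rational reports, its number of cuts is bounded by a polynomial in their bit length.
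\end{enumerate}
\end{definition}

MNW, PA, and $\CE_\alpha$ satisfy (i) when each share of an interval of constancy is an interval. Every polynomial-time mechanism that lists its output intervals satisfies (ii).

\begin{theorem}\label{thm:lower}
For $n$ agents, every frugal $\alpha$-MNW mechanism has incentive ratio at least
\[
(1+\alpha)\,\frac{\alpha n}{\alpha n+1}.
\]
Consequently, the smallest incentive ratio of a frugal $\alpha$-MNW mechanism is exactly $1+\alpha$. For rational $\alpha$, the same holds for polynomial-time mechanisms.
\end{theorem}

We use the following profiles. Divide the cake into $m$ equal \emph{cells} $I_1,\dots,I_m$, fix $H\ge1$, and let $g_x=1+Hm\one_{I_x}$. For a vector $\bx\in[m]^n$ with distinct entries, the true density of agent $k$ is $g_{x_k}$. Let $Q_i=C\setminus\bigcup_{k\ne i}I_{x_k}$, which does not depend on $x_i$.

\begin{lemma}\label{lem:spikes}
Let $M$ be an $\alpha$-MNW mechanism with incentive ratio $\rho$.
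\begin{enumerate}
\item[(a)] Suppose that the other agents are truthful, and that agent $i$ reports a density $h$ with $1/H\le h\le1$ on $Q_i$ and $h=0$ elsewhere. Then her bundle $S$ satisfies $h(S)\ge\alpha h(Q_i)$.
\item[(b)] Suppose that each agent $i$ in a set $L$ can obtain, by some unilateral report, a bundle that contains $I_{x_i}$ and has length at least $b_i$. Then $\sum_{i\in L}(H+b_i)\le\rho(H|L|+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), give $Q_i$ to agent $i$ and $I_{x_k}$ to each $k\ne i$. On $Q_i$, the ratio of density to utility is at least $1/H$ for $i$ and at most $1/H$ for the others. On $I_{x_k}$, it is $m$ for $k$ and at most $1$ for the others. By Lemma~\ref{lem:prices}, this allocation is MNW.

For (b), note that $g_{x_i}(S)\le H+|S|$, with equality if $I_{x_i}\subseteq S$. The truthful utilities in $L$ therefore sum to at most $H|L|+1$, and each is at least $(H+b_i)/\rho$.
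\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $n$, take $H=1$, and let $m\to\infty$. Consider the report $\one_{Q_i}$ of agent $i$. The resulting profile has $O(1)$ breakpoints and bit length $O(\log m)$. By frugality, the mechanism makes $o(m)$ cuts, uniformly in $\bx$. By Lemma~\ref{lem:spikes}(a), agent $i$ receives a subset of $Q_i$ of length at least $\alpha-o(1)$. Her bundle thus contains at least $(\alpha-o(1))m$ whole cells of $Q_i$.

Let $L$ be the set of agents $i$ for whom $I_{x_i}$ is one of these cells. Choose $\bx$ uniformly among the vectors with distinct entries. Given $\bx_{-i}$, the bundle above is fixed and $I_{x_i}$ is a uniformly random cell of $Q_i$. Hence $\Pr[i\in L]\ge\alpha-o(1)$, and some $\bx$ has $|L|\ge(\alpha-o(1))n$. Lemma~\ref{lem:spikes}(b) gives
\[
\rho\ge(1+\alpha-o(1))\,\frac{|L|}{|L|+1},
\]
which proves the bound. It tends to $1+\alpha$ as $n\to\infty$, and Theorems~\ref{thm:main} and~\ref{thm:poly} provide the matching mechanisms.
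\end{proof}

The same constant is forced by a weak efficiency requirement, with no limit on cuts or randomization. The requirement is met by every Pareto optimal mechanism. It is also met by $\CE_\alpha$, since cake that only agent $i$ values lies in $A_i$ and does not affect $c_i$.

\begin{proposition}
Suppose that a possibly randomized mechanism is $\alpha$-MNW in expectation and always gives each agent all the cake that she alone values. Then its incentive ratio, measured in expected utility, is at least $(1+\alpha)n/(n+1)$ for $n$ agents.
\end{proposition}

\begin{proof}
Split the cake into intervals $P_1,\dots,P_n,Y$. Each agent $k$ has uniform value $1$ for each of $P_k$ and $Y$, and value $0$ for the rest. Some agent $i$ has expected utility at most $1+1/n$. Let her lower her reported value for $P_i$ to $\epsilon>0$. Her reported MNW utility is at least $1$: either she receives all of $Y$, or by Lemma~\ref{lem:prices} her utility is at least that of an agent who receives part of $Y$. She thus obtains $P_i$ and, in expectation, at least an $\alpha-\epsilon$ fraction of $Y$. Let $\epsilon\to0$.
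\end{proof}

\subsection{Truthful Mechanisms}

Every proportional allocation is $1/n$-MNW, because $u_i\le v_i(C)$. Truthful frugal mechanisms cannot improve on this guarantee at all. The proof, given in Appendix~\ref{app:truthful}, replaces the single report $\one_{Q_i}$ by an adaptive sequence of reports.

\begin{theorem}\label{thm:truthful}
If a frugal mechanism for $n$ agents is truthful and $\alpha$-MNW, then $\alpha\le1/n$.
\end{theorem}

\subsection{Unrestricted Mechanisms}

One might expect frugality to be an artifact of our proof. The next theorem shows that it is not. The reason is that a mechanism can cut more finely than the valuations of all agents but one, and it can afford to compensate that one agent.

\begin{theorem}\label{thm:fine}
For every $\alpha\in(0,1)$, there is a deterministic $\alpha$-MNW mechanism with incentive ratio at most $1+\alpha-\alpha^2(1-\alpha)/16$.
\end{theorem}

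\begin{proof}
Let $\delta=\alpha(1-\alpha)/4$ and $\eta=\delta/4$. We prove the bound $1+\alpha-\eta\alpha$.

\paragraph{The mechanism}
Let $\sigma(f)$ be the reciprocal of the length of the shortest maximal interval on which $f$ is constant, and let $\sigma_{-i}=\max_{k\ne i}\sigma(f_k)$. Agent $i$ is \emph{finest} if $\sigma(f_i)>\sigma_{-i}$, so at most one agent is finest. She is \emph{light} if $a_i\le\alpha/2$, and \emph{heavy} otherwise. Her \emph{grid} consists of $\lceil n^2\sigma_{-i}^2/\eta\rceil$ equal cells. Let $S_i$ be her bundle under $\CE_\alpha$. Assign fractional bundles as follows.
\begin{enumerate}
\item A heavy agent gets the better of $(1-\delta)\one_{S_i}$ and $\alpha\one_{A_i}$.
\item A light agent who is not finest gets $(1-\eta)\one_{A_i}$.
\item A light finest agent gets $(1-\eta)\one_{A_i}+\eta\one_{T_i}$, where $T_i$ is a finite union of intervals that attains $U_i$.
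\end{enumerate}
Since $\alpha\le1-\delta\le1-\eta$, this fractional allocation is feasible and $\alpha$-MNW. Take the common refinement of all grids, densities, and sets involved, and divide each of its intervals in the prescribed proportions. This gives an allocation with the same values and externalities.

Whatever agent $i$ reports, her bundle $T$ satisfies one of two conditions, and neither condition depends on her report:
\begin{enumerate}
\item[(I)] $c_i(T)\le3\alpha/4$;
\item[(II)] $c_i(T)\le\alpha$, and $T$ occupies at most a $1-\delta$ fraction of each cell of her grid.
\end{enumerate}
Indeed, heavy agents satisfy (II). Light agents satisfy (I) by convexity, since $\alpha/2+\eta\alpha\le3\alpha/4$.

\paragraph{The incentive ratio}
We classify agent $i$ according to the truthful profile. In every case, a lie earns her at most $U_i$.

If she is heavy, then $U_i\le(1+\alpha/2)v_i(S_i)$. This follows from Lemma~\ref{lem:inside} when $a_i>\alpha$, and from the second inequality of \eqref{eq:cost} when $\alpha/2<a_i\le\alpha$. Her ratio is at most $(1+\alpha/2)/(1-\delta)\le1+3\alpha/4$.

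If she is light and finest, then $U_i\le(1+\alpha)u_i$ by \eqref{eq:gain}. Her ratio is at most
\[
\frac{U_i}{(1-\eta)u_i+\eta U_i}\le\frac{1+\alpha}{1+\eta\alpha}\le1+\alpha-\eta\alpha.
\]

If she is light and not finest, then $\sigma(f_k)\le\sigma:=\sigma_{-i}$ for all $k\in N$. Let $d=p-q_i$, which is nonnegative and has total mass $1$. It has at most $n\sigma$ discontinuities. Also $d\le p\le n\sigma$, because $u_k\ge v_k(C)/n\ge\max f_k/(n\sigma)$. So the cells of her grid on which $d$ is not constant have total $d$-mass at most $\eta$. Under (II), this gives $d(T)\le1-\delta+\eta$. By \eqref{eq:cost} and $\delta\le\alpha/4$,
\[
\frac{v_i(T)}{u_i}\le c_i(T)+d(T)\le\max\left\{1+\frac{3\alpha}4,\ 1+\alpha-\delta+\eta\right\}=1+\alpha-3\eta.
\]
Her ratio is at most $(1+\alpha-3\eta)/(1-\eta)\le1+\alpha-\eta$.
\end{proof}

\section{Discussion and Future Directions}

The ratio $2$ of MNW is the endpoint of a line. For frugal mechanisms, an $\alpha$ fraction of every MNW utility costs an incentive ratio of exactly $1+\alpha$, and envy-freeness can be added at no further cost.

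The main question that we leave open is the optimum without frugality. For $\alpha<1$, Theorem~\ref{thm:fine} places it strictly below $1+\alpha$, but we do not know its value. In particular, our results do not rule out a non-frugal truthful mechanism that is $\alpha$-MNW for a constant $\alpha$.

Two smaller gaps remain. For a fixed number of agents, Lemma~\ref{lem:trim} is exact only for mechanisms that never exceed the MNW utilities, while Theorem~\ref{thm:lower} is tight only as $n\to\infty$. Without free disposal, the optimal frugal ratio for $\alpha\le1/2$ lies between $1+\alpha$ and $(1-\alpha)^{-2}$. It would be interesting to know whether a complete allocation rule can attain $1+\alpha$.

\begin{thebibliography}{BTWY25}

\bibitem[AHK12]{AHK12}
Sanjeev Arora, Elad Hazan, and Satyen Kale.
The multiplicative weights update method: a meta-algorithm and applications.
\emph{Theory of Computing}, 8:121--164, 2012.

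\bibitem[ALV26]{ALV26}
Haris Aziz, Patrick Lederer, and Jeremy Vollen.
Approximate strategyproofness in approval-based budget division.
arXiv:2605.11736, 2026.

\bibitem[BST23]{BST23}
Xiaolin Bu, Jiaxin Song, and Biaoshuai Tao.
On existence of truthful fair cake cutting mechanisms.
\emph{Artificial Intelligence}, 319:103904, 2023.

\bibitem[BTWY25]{BTWY25}
Xiaohui Bei, Biaoshuai Tao, Jiajun Wu, and Mingwei Yang.
The incentive guarantees behind Nash welfare in divisible resources allocation.
\emph{Artificial Intelligence}, 2025. arXiv:2308.08903.

\bibitem[CDZ11]{CDZ11}
Ning Chen, Xiaotie Deng, and Jie Zhang.
How profitable are strategic behaviors in a market?
In \emph{ESA}, pages 106--118, 2011.

\bibitem[CDZZ12]{CDZZ12}
Ning Chen, Xiaotie Deng, Hongyang Zhang, and Jie Zhang.
Incentive ratios of Fisher markets.
In \emph{ICALP}, pages 464--475, 2012.

\bibitem[CGG13]{CGG13}
Richard Cole, Vasilis Gkatzelis, and Gagan Goel.
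Mechanism design for fair division: allocating divisible items without payments.
In \emph{EC}, pages 251--268, 2013. arXiv:1212.1522.

\bibitem[CLPP13]{CLPP13}
Yiling Chen, John K. Lai, David C. Parkes, and Ariel D. Procaccia.
Truth, justice, and cake cutting.
\emph{Games and Economic Behavior}, 77(1):284--297, 2013.

\bibitem[DPSV08]{DPSV08}
Nikhil R. Devanur, Christos H. Papadimitriou, Amin Saberi, and Vijay V. Vazirani.
Market equilibrium via a primal--dual algorithm for a convex program.
\emph{Journal of the ACM}, 55(5), 2008.

\bibitem[DWW51]{DWW51}
Aryeh Dvoretzky, Abraham Wald, and Jacob Wolfowitz.
Relations among certain ranges of vector measures.
\emph{Pacific Journal of Mathematics}, 1:59--74, 1951.

\bibitem[EG59]{EG59}
Edmund Eisenberg and David Gale.
Consensus of subjective probabilities: the pari-mutuel method.
\emph{Annals of Mathematical Statistics}, 30(1):165--168, 1959.

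\bibitem[HTYZ25]{HTYZ25}
Haoqiang Huang, Biaoshuai Tao, Mingwei Yang, and Shengwei Zhou.
Incentive analysis of collusion in fair division.
arXiv:2510.01689, 2025.

\bibitem[ML17]{ML17}
Vijay Menon and Kate Larson.
Deterministic, strategyproof, and fair cake cutting.
In \emph{IJCAI}, 2017. arXiv:1705.06306.

\bibitem[SHS19]{SHS19}
Erel Segal-Halevi and Bal\'azs R. Sziklai.
Monotonicity and competitive equilibrium in cake-cutting.
\emph{Economic Theory}, 68(2):363--401, 2019.

\bibitem[Wel85]{Wel85}
Dietrich Weller.
Fair division of a measurable space.
\emph{Journal of Mathematical Economics}, 14(1):5--17, 1985.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:envy}}\label{app:envy}

For each agent $k$, let $\varphi_k(x)=(n-1)\log(G_k(\emptyset)/G_k(x))$. This function is convex. The condition $c_k(x)\le\alpha$ is equivalent to $\varphi_k(x)\le\kappa$, where $\kappa=-(n-1)\log(1-\alpha/n)>0$.

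Let $K=N\setminus\{i,j\}$. For $t\ge0$, define
\[
Z(t)=\max_X\Big[tv_i(X_0)+\sum_{k\in K}\log v_k(X_k)\Big],
\qquad
Z_+(t)=\max_X\Big[tv_i(X_0)+\sum_{k\in K\cup\{j\}}\log v_k(X_k)\Big].
\]
Both functions are convex, nondecreasing, and Lipschitz. By definition,
\[
Z_+(t)-Z_+(0)=\max_x\,[tv_i(x)-\varphi_i(x)].
\]
We claim that, for every $t>0$,
\begin{equation}\label{eq:claim}
tv_i(S)-\varphi_j(S)\le Z_+(t)-Z_+(0).
\end{equation}

Let $(Y_k)_{k\ne j}$ be an allocation of $C\setminus S$ that attains $G_j(S)$. Taking $X_0=S\cup Y_i$ and using $ty\ge1+\log t+\log y$, we get
\[
Z(t)\ge tv_i(S)+1+\log t+(n-1)\log G_j(S).
\]
Let $t_0=1/u_i^{-j}$. By Lemma~\ref{lem:prices}(a), the allocation $A^{-j}$, with $X_0=A_i^{-j}$, attains $Z(t_0)$. Hence $Z(t_0)=1+\log t_0+(n-1)\log G_j(\emptyset)$. Subtracting gives
\begin{equation}\label{eq:sub}
tv_i(S)-\varphi_j(S)\le Z(t)-Z(t_0)-\log(t/t_0).
\end{equation}
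In particular, the left side is nonpositive at $t=t_0$. Since it is nondecreasing in $t$, this proves \eqref{eq:claim} for $t\le t_0$.

Now consider a point $t>0$ at which $Z$ and $Z_+$ are differentiable. Each derivative equals $v_i(X_0)$ for a corresponding optimal allocation. Lemma~\ref{lem:prices}, with $w=tv_i$, gives
\[
tZ'(t)=p_K(C)-|K|\le p_{K\cup\{j\}}(C)-|K|=tZ_+'(t)+1.
\]
Thus $Z'(t)-1/t\le Z_+'(t)$ almost everywhere. For $t>t_0$, integration bounds the right side of \eqref{eq:sub} by $Z_+(t)-Z_+(t_0)\le Z_+(t)-Z_+(0)$. This proves \eqref{eq:claim}.

Finally, $U_i$ is the value of the convex program $\max\{v_i(x):\varphi_i(x)\le\kappa\}$, and $x=0$ is strictly feasible. By Lagrange duality, there is $s\ge0$ such that
\[
U_i=\sup_{x:\ \varphi_i(x)<\infty}\big[v_i(x)-s(\varphi_i(x)-\kappa)\big].
\]
If $s=0$, the constant bundles $x=1-\epsilon$ show that $U_i=v_i(C)\ge v_i(S)$. Otherwise, $t=1/s$ satisfies $Z_+(t)-Z_+(0)=tU_i-\kappa$. By \eqref{eq:claim}, $tv_i(S)\le tU_i-\kappa+\varphi_j(S)\le tU_i$. \qed

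\section{Proof of Theorem~\ref{thm:poly}}\label{app:poly}

Let $\beta=\alpha(1-1/n)$. Give agent $i$ a most valuable subset $S$ of $A_i$ with $q_i(S)\le\beta$. This takes $n+1$ equilibria of linear Fisher markets, which are computable exactly in polynomial time \cite{DPSV08}, and $n$ fractional knapsack problems. Lemma~\ref{lem:cost} gives $q_i(A_i)\le1-1/n$, so an $\alpha$ fraction of $A_i$ is affordable. The mechanism is therefore $\alpha$-MNW, and Lemma~\ref{lem:trim} gives the lower bound on its ratio.

For the upper bound, write $q=q_i$ and ignore the set $\{p=0\}$. Every report of agent $i$ yields a bundle $T$ with $q(T)\le\beta$. By \eqref{eq:prices}, it suffices to show that $p(T)\le(1+\beta)p(S)$. If $q(A_i)\le\beta$, then $p(S)=1$ and $p(T)\le(p-q)(C)+q(T)\le1+\beta$.

Otherwise $q(S)=\beta$, and there is a threshold $r\ge1$ with $p\ge rq$ on $S$ and $p\le rq$ on $A_i\setminus S$. Outside $A_i$ we have $q>0$; let $R$ be the maximum of $p/q$ there. If $R\le r$, then $p\le rq$ on all of $C\setminus S$, and so $p(T)\le p(S)$.

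Suppose that $R>r$, and define
\[
B=\{p\ge Rq\},\qquad z=q(B\cap A_i),\qquad K=\{k\ne i:u_k^{-i}\ge Ru_k\}.
\]
Then $B\cap A_i\subseteq S$, so $z\le\beta<1$. At a point of $B\cap A_k$ with $k\ne i$, we have $f_k/u_k=p\ge Rq\ge Rf_k/u_k^{-i}$, and hence $k\in K$. Thus $K\ne\emptyset$ and $p(B\setminus A_i)\le|K|$. At a point of $A_k^{-i}$ with $k\in K$, we have $Rq=Rf_k/u_k^{-i}\le f_k/u_k\le p$. Thus $q(B)\ge|K|$. Together,
\[
R(|K|-z)\le R\,q(B\setminus A_i)\le p(B\setminus A_i)\le|K|,
\]
which implies $R\le1/(1-z)$.

We have $p\ge Rq$ on $B\cap A_i$ and $p\le Rq$ elsewhere, so $p(T)\le p(B\cap A_i)+R(\beta-z)$. Since $p\ge q$, we also have $p(S)\ge p(B\cap A_i)+\beta-z$. Therefore
\[
p(T)-p(S)\le(R-1)(\beta-z)\le\frac{z(\beta-z)}{1-z}\le\beta z\le\beta\,p(S).
\]
This is the required bound. \qed

\section{Proof of Theorem~\ref{thm:truthful}}\label{app:truthful}

We use the multiplicative weights method \cite{AHK12} to find bundles that an agent can obtain and that cover most of the cake many times.

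Fix $0<a<\alpha$. Every sufficiently small rational $\epsilon\in(0,1/2)$ satisfies $\epsilon(\alpha-\epsilon)>-a\log(1-\epsilon)$. Fix such an $\epsilon$, and choose an integer $R$ with
\[
e^{-\epsilon(\alpha-\epsilon)R}(1-\epsilon)^{-aR}\le\epsilon.
\]
Use the profiles of Lemma~\ref{lem:spikes} with $H=(1-\epsilon)^{-R}$, and let $m\to\infty$ with all other parameters fixed.

Fix $i$ and $\bx_{-i}$, and write $Q=Q_i$. We define sets $B_1,\dots,B_R$ in order. Let $k_t(z)$ count the indices $s\le t$ with $z\in B_s$. In round $t$, agent $i$ reports $h_t=(1-\epsilon)^{k_{t-1}}\one_Q$. Let $B_t$ be the union of the cells of $Q$ that her resulting bundle contains entirely.

Each of these $R$ outcomes has $o(m)$ cuts, uniformly in $i$ and $\bx_{-i}$. To see this, note that $h_{t+1}$ has at most $O(1+\text{number of cuts in round }t)$ more breakpoints than $h_t$. In case (i) of Definition~\ref{def:frugal}, induction on $t$ bounds the number of cuts independently of $m$. In case (ii), every breakpoint and value of the profile takes $O(\log m)$ bits, and induction gives a bound that is polynomial in $\log m$.

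By Lemma~\ref{lem:spikes}(a) and $h_t(Q)\ge|Q|/H$, for large $m$ we have
\[
h_t(B_t)\ge\alpha h_t(Q)-o(1)\ge(\alpha-\epsilon)h_t(Q).
\]
Hence $h_{t+1}(Q)\le(1-\epsilon(\alpha-\epsilon))h_t(Q)$, and so
\[
\int_Q(1-\epsilon)^{k_R(z)}\,dz\le e^{-\epsilon(\alpha-\epsilon)R}.
\]
By the choice of $R$, the points of $Q$ with $k_R<aR$ have total length at most $\epsilon$. Thus $W=\{z\in Q:k_R(z)\ge aR\}$ has length at least $1-2\epsilon$ for large $m$.

Let $b(z)=\max\{|B_t|:z\in B_t\}$, with $b(z)=0$ if no $B_t$ contains $z$. This function is constant on each cell. Put $\omega_t=\int_{W\cap B_t}dz/k_R(z)$. Then $\sum_t\omega_t=|W|$ and $|B_t|\ge aR\,\omega_t$. Bounding the maximum by the average and applying the Cauchy--Schwarz inequality, we get
\[
\int_Qb(z)\,dz\ge\sum_{t=1}^R\omega_t|B_t|\ge aR\sum_{t=1}^R\omega_t^2\ge a|W|^2\ge a(1-2\epsilon)^2.
\]

Now choose $\bx$ uniformly among the vectors with distinct entries. For each $i$, let $b_i$ be the value on $I_{x_i}$ of the function $b$ constructed from $\bx_{-i}$. The last inequality shows that $\mathbb{E}[b_i]\ge a(1-2\epsilon)^2$. If $b_i>0$, then agent $i$ can obtain a bundle that contains $I_{x_i}$ and has length at least $b_i$. Lemma~\ref{lem:spikes}(b), with $\rho=1$ and $L=\{i:b_i>0\}$, gives $\sum_ib_i\le1$ for every $\bx$. Hence $na(1-2\epsilon)^2\le1$. Letting $\epsilon\to0$ and then $a\to\alpha$ proves that $\alpha\le1/n$. \qed

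\end{document}
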